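# Random signs and neural interaction graphs: a short proof of the Duarte–Galves–Löcherbach–Ost theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte, Galves, Löcherbach and Ost proved exponential error bounds and strong consistency for an estimator of the presynaptic neurons of a given neuron. We give a short, self-contained proof with smaller error bounds. Attaching a random sign to each local past reduces the control of all empirical transition probabilities to a scalar Hoeffding estimate. No conditional Hoeffding inequality and no union bound over local pasts is needed. The same estimate proves their theorem for partially observed neighborhoods, without a coupling.

## 1. Setting

### The model

The model is that of Galves and Löcherbach [2], in the form used in [1]. Let $I$ be a countable set of neurons. We are given real weights $W_{k\to i}$ with $W_{i\to i}=0$, pulses $g_k(s)>0$ for $s\ge1$, and rate functions $\varphi_i$. The variable $X_t(i)\in\{0,1\}$ indicates whether neuron $i$ spikes at time $t$, and $\mathcal F_t$ is the history of the whole network up to time $t$. The past $(X_t)_{t\le0}$ is any fixed configuration in which every neuron has spiked.

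Let $\ell_t(i)=\min\{\ell\ge0:X_{t-\ell-1}(i)=1\}$ be the length of the silence of $i$ just before time $t$. For $t\geq1$, the variables $X_t(i)$, $i\in I$, are independent given $\mathcal F_{t-1}$, and

$$
\mathbb P(X_t(i)=1\mid\mathcal F_{t-1})=\varphi_i\Big(\sum_{k\in I}W_{k\to i}\sum_{s=1}^{\ell_t(i)}g_k(s)X_{t-s}(k)\Big).\tag{1}
$$

The assumptions of [1] are as follows. The last two are used only for partial observation.

- **(A1)** $\sup_i\sum_k|W_{k\to i}|<\infty$.
- **(A2)** $g(s):=\sup_k g_k(s)<\infty$ for every $s$.
- **(A3)** Each $\varphi_i$ is $C^1$ and strictly increasing, and $p_*\le\varphi_i\le1-p_*$ for a fixed $p_*>0$.
- **(A4)** $\gamma:=\sup_i\|\varphi_i'\|_\infty<\infty$.
- **(A5)** $g$ grows at most polynomially.

### The estimator

We observe a finite set $F\subset I$ at times $1,\dots,n$, where $n\ge3$. Fix $i\in F$. The goal is to estimate $V=\{j:W_{j\to i}\ne0\}$.

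A *word* (or local past) of length $|w|=\ell$ is a binary array $w=(w_s(k))$ indexed by $1\le s\le\ell$ and $k\in F\setminus\{i\}$. Let $\mathcal W$ be the finite set of words of lengths $1,\dots,n-2$. The word $w$ *occurs at time $t$* if

$$
t\ge|w|+2,\qquad \ell_t(i)=|w|,\qquad X_{t-s}(k)=w_s(k)\ \text{ for all }s,k .
$$

Write $\chi_t(w)$ for the indicator of this event. By definition,

$$
\chi_t(w)\text{ is }\mathcal F_{t-1}\text{-measurable, and at most one word occurs at each time.}\tag{2}
$$

Fix $\xi\in(0,1/2)$ and put $K=n^{1/2+\xi}$. Define

$$
N(w)=\sum_{t=1}^n\chi_t(w),\qquad \mathcal T=\{w:N(w)\ge K\},\qquad
\hat p(w)=\frac1{N(w)}\sum_{t=1}^n\chi_t(w)X_t(i)\quad(w\in\mathcal T).
$$

For $j\in F\setminus\{i\}$, let $\Delta(j)$ be the maximum of $|\hat p(v)-\hat p(w)|$ over all $v,w\in\mathcal T$ that have the same length and agree outside neuron $j$. Empty maxima are $0$. The estimator is

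$$
\hat V_n^{\epsilon}=\{j\in F\setminus\{i\}:\Delta(j)>\epsilon\}.
$$

## 2. Previous results and what is new

### The theorems of Duarte, Galves, Löcherbach and Ost

Let $J$ be the closed interval whose endpoints are the sum of the negative terms and the sum of the positive terms among $W_{j\to i}g_j(1)$, $j\in V\cap F$. Put

$$
m=\inf_{J}\varphi_i'\cdot\min_{j\in V\cap F}|W_{j\to i}|\,g_j(1).
$$

The main theorem [1, Theorem 1] assumes (A1)–(A3) and $V\subset F$. It has three conclusions.

1. For $j\in F\setminus V$ and $\epsilon>0$,
$$\mathbb P(j\in\hat V_n^\epsilon)\le4n^{3/2-\xi}e^{-\epsilon^2n^{2\xi}/2}.$$
2. For $j\in V\cap F$ and $0<\epsilon<m$,
$$\mathbb P(j\notin\hat V_n^\epsilon)\le4e^{-(m-\epsilon)^2n^{2\xi}/2}+\exp\{-O(n^{1/2+\xi})\}.$$
The last term denotes a quantity that is at most $e^{-cn^{1/2+\xi}}$ for some $c>0$ and all large $n$.
3. For $\epsilon_n$ of order $n^{-\xi/2}$, almost surely $\hat V_n^{\epsilon_n}=V$ for all large $n$.

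The extension [1, Theorem 2] assumes (A1)–(A5) and replaces $V\subset F$ by $V\cap F\neq\emptyset$. It gives bounds 1 and 2 with the additional term

$$
C\,(e^{\alpha_0n}\vee n)\,\Sigma_F,\qquad\text{where }\ \Sigma_F=\sum_{k\notin F}|W_{k\to i}|.
$$

Here $\alpha_0\ge0$ is chosen so that a certain operator on $\ell_\infty(I)$ is a contraction. Both theorems also assert that $m>0$. That assertion needs a small correction, explained in Section 5.

Brochini et al. [3] study the same estimator and add a pruning procedure. The later papers [4, 5, 6] use different estimators, in continuous time or with bounded memory. I know of no earlier simplification of the proofs in [1].

### Results

Put

$$
\delta_j=\big|\varphi_i(W_{j\to i}g_j(1))-\varphi_i(0)\big|,\qquad
\rho_n=2^{K+1}\Big(1-\tfrac12p_*^{|F|+1}\Big)^{\lfloor(n-1)/2\rfloor}.
$$

For $j\in V\cap F$, strict monotonicity gives $\delta_j>0$, and the mean value theorem gives $\delta_j\ge m$. Since $K=o(n)$, we have $\rho_n\le e^{-cn}$ for some $c>0$ and all large $n$. The following two theorems therefore imply all the bounds and the consistency statement above.

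**Theorem 1.** *Assume (A1)–(A3) and $V\subset F$.*

*(a) For every $\epsilon>0$,*
$$\mathbb P(\hat V_n^\epsilon\not\subset V)\le2e^{-\epsilon^2n^{2\xi}/2}.$$

*(b) For $j\in V$ and $0<\epsilon<\delta_j$,*
$$\mathbb P(j\notin\hat V_n^\epsilon)\le2e^{-(\delta_j-\epsilon)^2n^{2\xi}/2}+\rho_n.$$

*(c) If $0<\epsilon_n\to0$ and $\sum_ne^{-\epsilon_n^2n^{2\xi}/2}<\infty$, then almost surely $\hat V_n^{\epsilon_n}=V$ for all large $n$. This applies in particular when $\epsilon_n\asymp n^{-\xi/2}$.*

**Theorem 2.** *Assume (A1)–(A5), with $V$ arbitrary, and put $\kappa=\gamma\sum_{s\ge1}g(s)(1-p_*)^s<\infty$.*

*(a) For every $\epsilon>0$,*
$$\mathbb P(\hat V_n^\epsilon\not\subset V)\le4e^{-\epsilon^2n^{2\xi}/2}+3\kappa\, n^{1/2+\xi}\,\Sigma_F.$$

*(b) For $j\in V\cap F$ and $0<\epsilon<\delta_j$,*
$$\mathbb P(j\notin\hat V_n^\epsilon)\le4e^{-(\delta_j-\epsilon)^2n^{2\xi}/2}+\rho_n+3\kappa\, n^{1/2+\xi}\,\Sigma_F.$$

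The prefactor $n^{3/2-\xi}$ disappears, part (a) covers all false positives at once, and $e^{\alpha_0n}\vee n$ becomes sublinear in $n$.

### What is simpler

The difficulty in the main theorem is that there are exponentially many words, and the data decide which ones are used. The proof in [1] establishes a conditional Hoeffding inequality for each word, carrying a factor $\mathbb P(N(w)>0)$ through an induction. It then sums over pairs of words, using bounds on the numbers of frequent words and of visited words. Here one average over signs replaces all of this.

For partial observation, [1] constructs a second network and couples it to the first. The spread of discrepancies is controlled by an operator convolution inequality, which is solved by inverting an operator on $\ell_\infty(I)$. Here one first-moment estimate on the original process replaces that argument.

We keep from [1] the triangle-inequality reduction and the use of length-one words in disjoint time blocks.

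The tools are classical. We use the exponential method of Hoeffding and Azuma [7, 8] and the sign-averaging identity familiar from the proof of Khintchine's inequality. Dimension-free martingale bounds were developed by Kallenberg and Sztencel [9] and by Pinelis [10], who also works with $\cosh$. We do not use their results. The contribution is the short route to Theorems 1 and 2, and no priority is claimed for the lemma below as an abstract inequality.

## 3. Proof of Theorem 1

We use Hoeffding's bound for a Bernoulli variable $Y$ with mean $p$:

$$
\mathbb E\,e^{u(Y-p)}\le e^{u^2/8}\qquad(u\in\mathbb R).\tag{3}
$$

Indeed, the logarithm of the left side and its derivative vanish at $u=0$. Its second derivative is $r(1-r)\le1/4$, where $r=pe^u/(1-p+pe^u)$.

Write $p_t=\mathbb P(X_t(i)=1\mid\mathcal F_{t-1})$, and set

$$
M(w)=\sum_{t=1}^n\chi_t(w)\,(X_t(i)-p_t),\qquad M^*=\max_{w\in\mathcal W}|M(w)|.
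$$

The following lemma does not require $V\subset F$.

**Lemma (random signs).** *For every $\lambda>0$, $\ \mathbb E\,e^{\lambda M^*}\le2e^{n\lambda^2/8}$.*

*Proof.* Fix signs $\sigma\in\{-1,1\}^{\mathcal W}$. By (2), $h_t=\sum_w\sigma_w\chi_t(w)$ is $\mathcal F_{t-1}$-measurable and $|h_t|\le1$. Applying (3) conditionally at times $n,n-1,\dots,1$ gives

$$
\mathbb E\exp\Big(\lambda\sum_w\sigma_wM(w)\Big)=\mathbb E\exp\Big(\lambda\sum_{t=1}^nh_t\,(X_t(i)-p_t)\Big)\le e^{n\lambda^2/8}.
$$

Averaging over all $\sigma$ gives

$$
\mathbb E\prod_{w\in\mathcal W}\cosh(\lambda M(w))\le e^{n\lambda^2/8}.
$$

Every factor is at least $1$, and the largest is at least $\frac12e^{\lambda M^*}$. ∎

**Step 1: all frequent words are estimated accurately.** Define

$$
q(w)=\varphi_i\Big(\sum_{k\in F\setminus\{i\}}W_{k\to i}\sum_{s=1}^{|w|}g_k(s)w_s(k)\Big),\qquad
R=\max_{w\in\mathcal T}|\hat p(w)-q(w)|.
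$$

Since $V\subset F$, (1) shows that $p_t=q(w)$ whenever $w$ occurs at time $t$. Thus $M(w)=N(w)(\hat p(w)-q(w))$ for $w\in\mathcal T$, and so $KR\le M^*$. Given $a>0$, put

$$
\lambda=\frac{2aK}n,\quad z=\frac{a^2n^{2\xi}}2,\qquad\text{so that}\qquad \frac{n\lambda^2}8=z,\quad\frac{\lambda Ka}2=2z.\tag{4}
$$

Markov's inequality and the lemma give

$$
\mathbb P(2R\ge a)\le\mathbb P(\lambda M^*\ge2z)\le2e^{-z}=2e^{-a^2n^{2\xi}/2}.\tag{5}
$$

**Step 2: words of length one are frequent.** Let $|w|=1$ and $1\le b\le\lfloor(n-1)/2\rfloor$. The event $\chi_{2b+1}(w)=1$ prescribes one bit at time $2b-1$ and $|F|$ bits at time $2b$. It therefore belongs to $\mathcal F_{2b}$. By (A3) and conditional independence, its probability given $\mathcal F_{2b-2}$ is at least $p_*^{|F|+1}$. Markov's inequality and successive conditioning give

$$
\mathbb P(w\notin\mathcal T)\le2^K\,\mathbb E\prod_b2^{-\chi_{2b+1}(w)}
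\le2^K\Big(1-\tfrac12p_*^{|F|+1}\Big)^{\lfloor(n-1)/2\rfloor}=\frac{\rho_n}2.\tag{6}
$$

**Step 3: the triangle inequality.** If $j\notin V$, then $q(v)=q(w)$ for every pair compared in $\Delta(j)$. Hence $\Delta(j)\le2R$, and

$$
\{\hat V_n^\epsilon\not\subset V\}\subset\{2R\ge\epsilon\}.\tag{7}
$$

Now let $j\in V\cap F$. Let $o$ be the zero word of length one, and let $e_j$ be the word of length one in which only $j$ spikes. Then $|q(e_j)-q(o)|=\delta_j$. If both words lie in $\mathcal T$, it follows that $\Delta(j)\ge\delta_j-2R$. Hence

$$
\{j\notin\hat V_n^\epsilon\}\subset\{2R\ge\delta_j-\epsilon\}\cup\{o\notin\mathcal T\}\cup\{e_j\notin\mathcal T\}.\tag{8}
$$

Inserting (5) and (6) into (7) and (8) proves (a) and (b).

Under the hypotheses of (c), the bound in (a) is summable in $n$. So is the bound in (b) for each of the finitely many $j\in V$, because eventually $\epsilon_n\le\delta_j/2$. The Borel–Cantelli lemma proves (c). ∎

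## 4. Proof of Theorem 2

Keep the same $q$ and $R$. Steps 2 and 3 did not use $V\subset F$. Also $\delta_j<1$, and $\hat V_n^\epsilon$ is empty when $\epsilon\ge1$. It is therefore enough to prove the following replacement for (5):

$$
\mathbb P(2R\ge a)\le4e^{-a^2n^{2\xi}/2}+3\kappa K\Sigma_F\qquad(0<a<1).\tag{9}
$$

For $w\in\mathcal T$,

$$
N(w)(\hat p(w)-q(w))=M(w)+\sum_{t=1}^n\chi_t(w)(p_t-q(w)).
$$

Hence

$$
KR\le M^*+D,\qquad\text{where }\ D=\sum_{t=1}^n\sum_w\chi_t(w)\,|p_t-q(w)|.
$$

Suppose $w$ occurs at time $t$. The arguments of $\varphi_i$ in $p_t$ and $q(w)$ differ only by the input from outside $F$. This input has absolute value at most $\Sigma_F\sum_{s\le|w|}g(s)$. Moreover, $|w|\le t-2$, and neuron $i$ was silent during the last $|w|$ steps. By (A4) and (2),

$$
\sum_w\chi_t(w)\,|p_t-q(w)|\le\gamma\,\Sigma_F\sum_{s=1}^{t-2}g(s)\,\mathbf 1\{X_{t-s}(i)=\dots=X_{t-1}(i)=0\}.
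$$

By (A3), the event in the indicator has probability at most $(1-p_*)^s$. Thus $\mathbb E D\le n\kappa\Sigma_F$.

Take $\lambda$ and $z$ as in (4). If $2R\ge a$, then $\lambda M^*+\lambda D\ge2z$. The lemma and Markov's inequality give

$$
\mathbb P(2R\ge a)\le\mathbb P(\lambda M^*\ge2z-\log2)+\mathbb P(\lambda D\ge\log2)
\le4e^{-z}+\frac{2aK\kappa\Sigma_F}{\log2}.
$$

Since $2a/\log2<3$, this proves (9). ∎

Assumption (A5) was used only to make $\kappa$ finite.

## 5. Two points in the original wording

Two phrases in the statements of [1] are false if taken literally. Neither affects the proofs above.

**Positivity of $m$.** The assertion $m>0$ does not follow from the assumptions. The function $\varphi_i(u)=\frac12+\frac14\tanh(u^3)$ satisfies (A3) and (A4), but $\varphi_i'(0)=0$ and $0\in J$, so $m=0$.

The argument in [1] uses $\varphi_i'>0$ on $J$. Under that condition $m>0$ does hold, because $J$ is compact and $V\cap F$ is finite. Theorems 1 and 2 need no such condition, since they use $\delta_j$, which is always positive and at least $m$.

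**The threshold.** The condition on $\epsilon_n$ is written in [1] as $\epsilon_n=O(n^{-\xi/2})$. We have read it as giving the exact order, because an upper bound alone is insufficient.

To see this, suppose $V\subset F$, take $j\in F\setminus(V\cup\{i\})$, and let $\epsilon_n=n^{-2}$. By (5), (6) and Borel–Cantelli, almost surely $o,e_j\in\mathcal T$ for all large $n$, and $\hat p(o)\to\varphi_i(0)\in(0,1)$. Distinct fractions with denominators less than $n$ differ by more than $n^{-2}$. Consistency would therefore force $\hat p(o)=\hat p(e_j)$ for all large $n$. This is impossible: $o$ occurs infinitely often, and each sufficiently late occurrence changes $\hat p(o)$ while leaving $\hat p(e_j)$ unchanged.

## References

1. A. Duarte, A. Galves, E. Löcherbach and G. Ost, Estimating the interaction graph of stochastic neural dynamics. *Bernoulli* 25 (2019), 771–792. arXiv:1604.00419. Theorem numbers refer to the arXiv version.
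2. A. Galves and E. Löcherbach, Infinite systems of interacting chains with memory of variable length: a stochastic model for biological neural nets. *J. Stat. Phys.* 151 (2013), 896–921.
3. L. Brochini, A. Galves, P. Hodara, G. Ost and C. Pouzat, Estimation of neuronal interaction graph from spike train data. arXiv:1612.05226.
4. E. De Santis, A. Galves, G. Nappo and M. Piccioni, Estimating the interaction graph of stochastic neuronal dynamics by observing only pairs of neurons. arXiv:2106.07529.
5. R. F. Ferreira, M. E. Pacola, V. G. Schiavone and R. F. O. Pena, Consistent model selection for estimating functional interactions among stochastic neurons with variable-length memory. arXiv:2411.08205.
6. E. De Santis, Synaptic classification via spike-triggered extrapolation. arXiv:2603.16884.
7. W. Hoeffding, Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
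8. K. Azuma, Weighted sums of certain dependent random variables. *Tôhoku Math. J.* 19 (1967), 357–367.
9. O. Kallenberg and R. Sztencel, Some dimension-free features of vector-valued martingales. *Probab. Theory Related Fields* 88 (1991), 215–247.
10. I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994), 1679–1706.
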